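# Guarded Fixed Point Logic with Transitive Guards: undecidability and a decidable core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the union of two decidable extensions of the guarded fragment: guarded fixed point logic and the guarded fragment with transitive guards. We prove that its satisfiability problem is $\Sigma^1_2$-complete and that its finite satisfiability problem is undecidable. Both results hold with two variables, one transitive relation and no equality. We then isolate the responsible pattern of recursion and show that the sentences avoiding it form a 2ExpTime-complete fragment. This fragment contains both logics, with equality and arbitrary arities. The decision procedure searches for a tree-like structure in which transitivity holds only locally, and which can always be completed to a model.

## I. Introduction

The guarded fragment GF of Andréka, van Benthem and Németi [1] generalizes modal logic to relations of any arity. Its satisfiability problem is 2ExpTime-complete [7]. It lacks two features that are routine in modal and description logics, namely recursion and transitivity.

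Each can be added at no cost in complexity. Grädel and Walukiewicz [11] showed this for the guarded fixed point logic $\mu$GF. Unrestricted transitive relations make even two-variable GF undecidable, which led Ganzinger, Meyer and Veanes [6] to allow them only as guards. Szwast and Tendera [17] proved that the resulting logic GF+TG is 2ExpTime-complete. Later work extended the second line to transitive closure guards [14] and regular guards [4].

In modal logic the two features coexist, since the $\mu$-calculus can simulate a transitive modality by iterating an ordinary one. This simulation does not reach GF+TG. The sentence $\forall xy\,(T(x,y)\to R(x,y)\vee R(y,x))$ makes a choice for every pair on a $T$-chain, however far apart its members lie. Such sentences can force unbounded tree width, whereas the decidability of $\mu$GF rests on bounded tree width. To our knowledge, the decidability of the combined logic $\mu$GF+TG has not been determined.

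This paper answers the question in two parts. First, the combined logic is undecidable, and a single monadic least fixed point suffices for this. Second, the two logics do have a common decidable extension. We call a relation symbol *dense* if the sentence can force it to hold along the pairs of a transitive relation. It is enough to forbid least fixed points from recursing through universal quantifiers with dense guards. Greatest fixed points are unrestricted, and so is recursion through existential quantifiers.

The positive proof keeps the choices on distant pairs out of the tree decomposition. We only require that each distant pair resemble some nearby pair, and afterwards supply its relations from a fresh copy of the whole structure. A play of the evaluation game can enter the added part only through a universal quantifier with a dense guard. Our restriction makes it harmless to do so infinitely often.

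**Structure of the paper.** Section II defines the logic, and Section III states the main results. Section IV proves undecidability. Section V introduces skeletons, which Section VI uses to prove decidability. Section VII compares the results with earlier work.

## II. Fixed points and transitive guards

Signatures are finite and relational, without constants or nullary symbols. Some binary symbols are declared *transitive*. A *structure* may interpret these arbitrarily. It is *proper* if it interprets them by transitive relations. A *model* of a sentence is a proper structure in which the sentence is true. A *fact* of a structure is a true atom $R(\bar a)$, and the elements in $\bar a$ are its *entries*.

**Syntax.** We work in negation normal form. The formulas of $\mu$GF+TG are given by
$$\psi ::= \lambda \mid X(\bar z)\mid \psi\wedge\psi\mid\psi\vee\psi\mid \exists\bar y\,(\alpha\wedge\psi)\mid\forall\bar y\,(\alpha\to\psi)\mid[\mu X\bar x.\psi](\bar z)\mid[\nu X\bar x.\psi](\bar z),$$
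subject to the following conditions.

- The literal $\lambda$ is an atom or negated atom, built from equality or a non-transitive symbol.
- The *guard* $\alpha$ is an atom built from equality or any relation symbol. It contains the non-empty tuple $\bar y$ and all free first-order variables of $\psi$.
- In a fixed point, $\bar x$ is a tuple of distinct variables containing all free first-order variables of $\psi$.
- Each fixed point variable is bound only once.

The symbols $\mu$ and $\nu$ denote least and greatest fixed points. We obtain $\mu$GF by omitting transitive symbols, and GF+TG by omitting fixed points. From now on, "free variable" means free first-order variable.

**The evaluation game.** The *nodes* of a sentence $\varphi$ are the occurrences of its subformulas, where a guard counts as part of its quantifier. The *successors* of a node are its immediate subformulas, except that the successor of $X(\bar z)$ is the body of the fixed point binding $X$.

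A position of the game on a structure $\mathfrak A$ is a pair $(\psi,s)$, where $\psi$ is a node and $s$ assigns elements to its free variables. The *range* of the position is the range of $s$. The rules are as follows.

- Verifier moves at disjunctions, and Falsifier at conjunctions.
- At an existential quantifier Verifier, and at a universal one Falsifier, chooses an *instance* of the guard: an extension of $s$ that makes it true. A player who cannot do so loses.
- From $X(\bar z)$ or a fixed point $[\eta X\bar x.\psi](\bar z)$, the play moves to the body $\psi$, with $\bar x$ taking the values of $\bar z$.
- At a literal, Verifier wins iff it is true.

After each move the assignment is restricted to the free variables of the new node. In an infinite play, the fixed point variables visited infinitely often have an outermost one, and the play eventually stays within its body. Verifier wins iff this variable is bound by $\nu$.

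Call a position *true* if Verifier has a winning strategy from it. We use the following standard result [5], [9].

**Proposition II.1.** *The evaluation game is a parity game. It is determined, and Verifier has one positional strategy that wins from all true positions. The sentence $\varphi$ holds in $\mathfrak A$ iff $(\varphi,\varnothing)$ is true.*

**Lemma II.2.** *Every satisfiable sentence has a countable model, and satisfiability is in $\Sigma^1_2$.*

*Proof.* Take a model and a positional winning strategy. Close a singleton under the elements that the strategy chooses. The induced substructure is countable and proper, and the strategy still wins on it. Hence satisfiability says that there are a proper structure on a subset of $\omega$ and a strategy such that every play following the strategy is won. This is a $\Sigma^1_2$ statement. ∎

## III. Tame sentences: main results

**Theorem III.1 (Undecidability).** *Consider the equality-free two-variable sentences of $\mu$GF+TG with one transitive symbol.*

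1. *Among those with a single fixed point, which is monadic, the unsatisfiable and the finitely satisfiable sentences are recursively inseparable.*
2. *For those with two monadic least fixed points, neither nested in the other, satisfiability is $\Sigma^1_2$-complete. So is satisfiability for all of $\mu$GF+TG.*

To describe the decidable fragment, we track the relations that a sentence can force on transitive pairs.

**Definition III.2 (Density).** The *dense* symbols and *exposed* nodes of $\varphi$ are the least collections such that:

1. every transitive symbol is dense;
2. a node with at least two free variables is exposed if it is the body of a universal quantifier with a dense guard, or a successor of an exposed node;
3. the relation symbol of an exposed positive literal is dense, and so is the guard symbol of an exposed existential quantifier.

A fixed point with variable $X$ and body $\psi$ *recurses through* a node $\chi$ if some path of successors leads from $\psi$ via $\chi$ to an occurrence of $X$, without leaving $\psi$. A universal quantifier is *modal* if it has the form $\forall y\,(T(x,y)\to\psi)$ or $\forall y\,(T(y,x)\to\psi)$, where $T$ is transitive, $x$ and $y$ are distinct, and $x$ is not free in $\psi$.

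**Definition III.3 (Tameness).** A sentence is *strictly tame* if no least fixed point recurses through a universal quantifier with a dense guard. It is *tame* if this happens only at modal quantifiers.

Tameness can be checked in polynomial time.

**Example III.4.** The following are tame:

- all sentences of $\mu$GF, since they have no dense symbols;
- all sentences of GF+TG, since they have no fixed points;
- all sentences in which no least fixed point recurses through a universal quantifier;
- the standard translations of the two-way modal $\mu$-calculus, with any set of relations declared transitive.

**Example III.5.** Let $\theta$ be $\forall xy\,(T(x,y)\to R(x,y)\vee R(y,x))$, which makes $R$ dense. Put
$$\mathrm{reach}_R:=\forall x\,\big(x=x\to[\mu Xx.\,P(x)\vee\exists y\,(R(x,y)\wedge X(y))](x)\big),$$
$$\mathrm{wf}_R:=\forall x\,\big(x=x\to[\mu Yx.\,\forall y\,(R(x,y)\to Y(y))](x)\big).$$
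For a further non-transitive symbol $E$, the sentence $\theta\wedge\mathrm{reach}_R\wedge\mathrm{wf}_E\wedge\mathrm{wf}_T$ is tame. The sentence $\theta\wedge\mathrm{wf}_R$ is not.

**Theorem III.6 (Decidability).** *Satisfiability of tame sentences is 2ExpTime-complete.*

Theorem III.1 is proved in Section IV, and Theorem III.6 in Section VI. We first dispose of modal quantifiers.

**Lemma III.7.** *A tame sentence can be translated in polynomial time into an equisatisfiable strictly tame sentence.*

*Proof.* For each transitive $T$ take a fresh non-transitive symbol $G_T$. Add the conjunct $G_T(u,v)$ to the body of every existential quantifier with guard $T(u,v)$. Replace each modal quantifier $\forall y\,(T(x,y)\to\psi)$ by
$$[\nu Zx.\,\forall y\,(G_T(x,y)\to\psi\wedge Z(y))](x),$$
and treat the converse direction in the same way.

A quantified formula with a transitive guard has at most one free variable, so it is not exposed. Hence neither are the added literals, and $G_T$ is not dense. No other symbol becomes dense either. The only new cycles of nodes belong to the variables $Z$, so the result is strictly tame.

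A model of the original sentence satisfies the translation when $G_T=T$, by transitivity. Conversely, in a model of the translation, replace $T$ by the transitive closure of $T\cap G_T$. This is a subset of $T$. It retains the witnesses of existential quantifiers, and each of its pairs is joined by a $G_T$-path. By induction and monotonicity, each translated subformula implies that the original subformula holds in the modified structure. ∎

## IV. Undecidability of the full logic

We represent the value of a counter at time $t$ by an initial segment of the time line. Transitivity makes all pairs on the time line guarded. To compare the segments at successive times we would need four variables. Instead, we arrange that any error closes a short cycle, and exclude cycles by a least fixed point.

**Counter machines.** A machine $M$ has counters $1,\dots,k$, an initial state, and finitely many *rules* $r=(q,Z,\delta,q')$. Here $q,q'$ are states, $Z\subseteq\{1,\dots,k\}$, and $\delta\in\{-1,0,1\}^k$ satisfies $\delta_i\ge0$ for $i\in Z$. The rule applies in state $q$ when exactly the counters in $Z$ are zero. It adds $\delta$ to the counters and enters $q'$.

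Runs start in the initial state with all counters zero. We write $r_t$ for the rule applied at time $t$, and $c_i(t)$ for the value of counter $i$ just before. An infinite run *settles at* $m$ if $r_t=r_m$ for all $t\geq m$ and $r_m$ changes no counter.

**The sentence.** We use a transitive symbol $T$, binary symbols $U,S,L_1,\dots,L_k$, and unary symbols $O$ and $P_r$ for the rules $r$. The intended meaning of $L_i(t,u)$ is $u<c_i(t)$.

Let $Z_i(x)$ be the disjunction of the $P_r(x)$ whose rule has $i\in Z$. Let $D_{i,d}(x)$ be the disjunction of those whose rule has $\delta_i=d$. The quantifier-free formula $\chi(x,y)$ states the following, for all $i$:

- (i) exactly one $P_r$ holds at $x$;
- (ii) if $O(x)$, the rule at $x$ applies in the initial configuration;
- (iii) if $S(x,y)$, the rule at $y$ leaves the state that the rule at $x$ enters;
- (iv) $Z_i(x)\to\neg L_i(x,y)$;
- (v) $O(y)\wedge\neg Z_i(x)\to L_i(x,y)$;
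- (vi) $S(x,y)\wedge D_{i,1}(x)\to\neg Z_i(y)$.

For quantifier-free $\theta(x,y)$ and a formula $\psi(x)$, put
$$[\theta]\psi:=\forall y\,(U(x,y)\to\neg\theta(x,y)\vee\psi(y)),$$
where $\psi(y)$ results from exchanging $x$ and $y$ throughout $\psi$. For a sequence $p=(\theta_1;\dots;\theta_l)$, write $[p]$ for $[\theta_1]\cdots[\theta_l]$. A *$p$-step* is a pair in the composition of the relations $U\wedge\theta_1,\dots,U\wedge\theta_l$.

Let $\sigma_1:=S(x,y)$ and $\sigma_{-1}:=S(y,x)$, and omit $\sigma_0$ wherever it occurs. For $d\in\{-1,0,1\}$ define
$$A_{i,d}:=\big(\sigma_{-d};\ \ \neg L_i(y,x)\wedge D_{i,d}(y);\ \ S(x,y);\ \ L_i(x,y)\big),$$
$$B_{i,d}:=\big(\neg L_i(y,x);\ \ S(y,x)\wedge D_{i,d}(y);\ \ L_i(x,y);\ \ \sigma_d\big).$$
The sentence $\varphi_M$ is the conjunction of
$$\exists x\,(O(x)\wedge U(x,x)),\tag{1}$$
$$\forall x\,\big(U(x,x)\to\exists y\,(T(x,y)\wedge S(x,y)\wedge U(y,y))\big),\tag{2}$$
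$$\forall xy\,(T(x,y)\to U(x,y)\wedge U(y,x)),\tag{3}$$
$$\forall xy\,(U(x,y)\to\chi(x,y)),\tag{4}$$
$$\forall x\,\Big(U(x,x)\to\Big[\mu Xx.\bigwedge_{i,d}\big([A_{i,d}]X(x)\wedge[B_{i,d}]X(x)\big)\Big](x)\Big).\tag{5}$$
The fixed point in (5) holds at an element iff no infinite sequence of $A_{i,d}$- and $B_{i,d}$-steps starts there.

**Lemma IV.1 (From models to runs).** *In every model of $\varphi_M$ there are elements $a_0,a_1,\dots$ whose rules form an infinite run of $M$, and such that for all $i,t,u$ we have $U(a_t,a_u)$ and*
$$L_i(a_t,a_u)\iff u<c_i(t).\tag{6}$$

*Proof.* By (1) and (2), choose $a_0,a_1,\dots$ with $O(a_0)$, $U(a_t,a_t)$, $T(a_t,a_{t+1})$ and $S(a_t,a_{t+1})$. They need not be distinct. Transitivity and (3) give $U(a_t,a_u)$ for all $t,u$, so $\chi$ holds of all these pairs.

Let $r_t$ be the rule at $a_t$, and let $c_i(t)$ be the sum of the changes that $r_0,\dots,r_{t-1}$ make to counter $i$. We prove by induction on $t$ that $c_i(t)\ge0$ and that (6) holds for all $u$. For $t=0$ this follows from (ii) and (iv).

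Assume it for $t$. By (iv) and (v), $Z_i(a_t)$ holds iff $L_i(a_t,a_0)$ fails, that is, iff $c_i(t)=0$. So the zero tests of $r_t$ are correct and $c_i(t+1)\ge0$. Let $d$ be the change that $r_t$ makes to counter $i$. Fix $u$ and put $v=u-d$.

Suppose that $v\ge0$. If $L_i(a_{t+1},a_u)$ holds and $L_i(a_t,a_v)$ fails, then
$$a_u,\ a_v,\ a_t,\ a_{t+1},\ a_u$$
is an $A_{i,d}$-step from $a_u$ to itself. If $L_i(a_t,a_v)$ holds and $L_i(a_{t+1},a_u)$ fails, then
$$a_u,\ a_{t+1},\ a_t,\ a_v,\ a_u$$
is a $B_{i,d}$-step from $a_u$ to itself. Both contradict (5). Hence $L_i(a_{t+1},a_u)$ holds iff $v<c_i(t)$, that is, iff $u<c_i(t+1)$.

If $v<0$, then $u=0$ and $d=1$. Both sides of (6) then hold at time $t+1$, the left one by (vi) and (v).

This completes the induction. By (ii), (iii) and the correctness of the zero tests, the rules form a run. ∎

**Lemma IV.2 (From runs to models).** *Every infinite run of $M$ gives a model of $\varphi_M$ on $\omega$ in which (6) holds with $a_t=t$. If the run settles, then $\varphi_M$ also has a finite model.*

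*Proof.* Let $T$ and $U$ be the full relation, $S$ the successor relation, and $O=\{0\}$. Let $P_r(t)$ hold iff $r=r_t$, and define $L_i$ by (6). Conjuncts (1)–(4) are immediate. For (5), we show that every step decreases.

An $A_{i,d}$-step passes through $u,\ u-d,\ t,\ t+1,\ u'$, where
$$u'<c_i(t+1)=c_i(t)+d\le(u-d)+d=u.$$
A $B_{i,d}$-step passes through $u,\ t+1,\ t,\ v,\ v+d$, where
$$v+d<c_i(t)+d=c_i(t+1)\le u.$$

If the run settles at $m$, restrict the structure to $\{0,\dots,m\}$ and add $(m,m)$ to $S$. Conjuncts (1)–(4) still hold. Along every $S$-edge, including the loop, the counters change as the rule at its source prescribes. All counter values are at most $m$. So an $A_{i,d}$-step ends below $m$, and it decreases if it starts at $m$. In every other step, the move $\sigma_{\pm d}$ starts below $m$ and cannot use the loop. The inequalities above therefore remain valid. ∎

*Proof of Theorem III.1.* Counter machines simulate Turing machines [15]. From a Turing machine we can thus compute a deterministic $M$ whose run settles if the Turing machine halts with output $1$, and gets stuck if it halts with output $0$. In the first case $\varphi_M$ has a finite model, and in the second it has no model. These two sets of Turing machines are recursively inseparable, which proves part 1.

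For part 2, the upper bound is Lemma II.2. Let $E\subseteq\omega$ be $\Sigma^1_2$. By the normal form theorem [16], there is a recursive predicate $Q$ with
$$e\in E\iff\exists f\in2^\omega\ \forall g\in\omega^\omega\ \exists n\ Q(e,f{\restriction}n,g{\restriction}n).$$
Let $W_{e,f}$ be the tree of finite sequences $\sigma$ such that $Q(e,f{\restriction}n,\sigma{\restriction}n)$ fails for all $n\le|\sigma|$. Then $e\in E$ iff some $W_{e,f}$ has no infinite branch.

From $e$ we compute a machine $M_e$ that works in rounds. In round $j$ it guesses the bit $f(j)$. It then outputs all pairs of codes of a node $\sigma$ of $W_{e,f}$ and a child $\sigma'$ of it, such that both codes and $|\sigma'|$ are at most $j$. The guesses are its only nondeterminism.

To output $(u,v)$, the machine applies a *marked* rule while its first four counters hold $u,\ u+1,\ v,\ v+1$. Marked rules are used at no other time. Thus $e\in E$ iff $M_e$ has an infinite run whose output relation has no infinite path.

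Let $\mathrm{Out}(x)$ say that the rule at $x$ is marked, and put
$$p:=\big(\mathrm{Out}(y)\wedge\neg L_1(y,x)\wedge L_2(y,x);\ \ \neg L_3(x,y)\wedge L_4(x,y)\big).$$
Add to $\varphi_{M_e}$ the conjunct $\forall x\,(U(x,x)\to[\mu Yx.\,[p]Y(x)](x))$.

In any model of the result, (6) shows that each output $(u,v)$ of the extracted run gives a $p$-step from $a_u$ to $a_v$. So the output relation has no infinite path. Conversely, in the model on $\omega$ of Lemma IV.2, the $p$-steps are exactly the outputs. Hence the sentence is satisfiable iff $e\in E$. ∎

**Remark IV.3.** Our least fixed points recurse only through quantifiers guarded by $U$, which is dense but not transitive. So "dense" cannot be replaced by "transitive" in Definition III.3. Moreover, $T$ is the full relation in Lemma IV.2. The lower bounds therefore also hold for equivalence guards, transitive closure guards and regular guards.

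## V. Skeletons

Fix a sentence $\varphi$ of length $n$. The *type* $\mathrm{tp}(b)$ of an element of a structure is the set of nodes $\psi$ for which $(\psi,s)$ is true when $s$ is constantly $b$. There are at most $2^n$ types.

Let $\mathcal T$ consist of the transitive symbols and their converses. For $\tau\in\mathcal T$, let $\tau^+$ be the transitive closure of its interpretation.

A *tree decomposition* of a structure $\mathfrak B$ assigns a finite *bag* $B_v\subseteq B$ to each vertex $v$ of a tree. The vertices whose bags contain a given element must form a non-empty subtree, and the entries of each fact must lie in one bag. A set is *bagged* if it is contained in a bag.

**Definition V.1.** A *gap* is a two-element set $\{x,y\}$ that is not bagged, with $\tau^+(x,y)$ for some $\tau\in\mathcal T$. A *filler* for it is a pair of distinct elements $x',y'$ such that $\mathrm{tp}(x')=\mathrm{tp}(x)$, $\mathrm{tp}(y')=\mathrm{tp}(y)$, and
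$$\tau^+(x,y)\ \text{ implies }\ \tau(x',y')\quad\text{for all }\tau\in\mathcal T.$$

**Definition V.2.** A *skeleton* for $\varphi$ is a structure $\mathfrak B$, not necessarily proper, with a tree decomposition such that:

- (S1) $\varphi$ is true in $\mathfrak B$;
- (S2) every transitive symbol is transitive on each bag;
- (S3) every gap has a filler.

**Lemma V.3 (Path Lemma).** *Assume (S2), and let $\tau^+(x,y)$, where possibly $x=y$.*

1. *If $\{x,y\}$ is bagged, then $\tau(x,y)$.*
2. *Let $v_0,\dots,v_k$ be a simple path in the tree, with $x\in B_{v_0}$ and $y\in B_{v_k}$. There are $z_i\in B_{v_{i-1}}\cap B_{v_i}$ such that consecutive terms of $x,z_1,\dots,z_k,y$ are equal or $\tau$-related.*

*Proof.* For part 1, let $x,y\in B_v$. Choose a smallest finite subtree $W\ni v$ whose bags cover the edges of some non-empty $\tau$-walk from $x$ to $y$.

Suppose that $W$ has a leaf $\ell\ne v$, with neighbour $\ell'$ in $W$. An element of $B_\ell\setminus B_{\ell'}$ lies in no other bag of $W$. So it differs from $x$ and $y$, and wherever it occurs in the walk, both adjacent edges lie in $B_\ell$. By (S2) we can skip that occurrence. After all such skips, $W\setminus\{\ell\}$ covers the walk, a contradiction. Hence $W=\{v\}$, and (S2) gives $\tau(x,y)$.

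For part 2, let $k\ge1$. A walk from $x$ to $y$ meets the separator $B_{v_0}\cap B_{v_1}$ in some $z_1$. By part 1, $x=z_1$ or $\tau(x,z_1)$. Repeat the argument with the remainder of the walk and the path $v_1,\dots,v_k$. Apply part 1 once more in the last bag. ∎

## VI. Proof of the main decidability result

**Plan of the proof.** We first unravel a model into a skeleton with bags of exponential size. The difficulty here is equality: a sentence may forbid two distinct elements of the same type from being $T$-related, so some elements must not be duplicated freely. Next we complete any skeleton to a model. This is the only step that uses tameness. Finally we recognize skeletons by a tree automaton with exponentially many states.

Put $N:=2^{n+1}+2$.

**Lemma VI.1 (Unravelling Lemma).** *If $\varphi$ has a model, it has a skeleton over a countable tree with bags of size at most $N$.*

*Proof.* Let $\mathfrak A$ be a countable model. For transitive $T$, the *clique* of $a$ is
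$$C_T(a):=\{a\}\cup\{b: T(a,b)\text{ and }T(b,a)\}.$$
Let $K_T(a)$ consist of the elements whose type occurs exactly once in $C_T(a)$. These are the *kings* of the clique, in the terminology of [8]. The set $K_T(a)$ depends only on the clique and has at most $2^n$ elements.

*The tree.* We build the bags together with a map $h:B\to A$ that is injective on each bag. Each vertex is either *plain* or a *$T$-vertex* for one transitive $T$. A child shares some elements with its parent, and its other elements are *created* there. The root is plain and has an empty bag. A vertex $v$ has the following children.

- (a) For each $Y\subseteq A$ that is a singleton or the set of entries of a fact, there is a plain child whose bag has image $Y$. It shares all elements of $B_v$ whose images are in $Y$.
- (b) For each $T$ such that $v$ is not a $T$-vertex, and each $x$ created at $v$, there is a $T$-child whose bag has image $\{hx\}\cup K_T(hx)$. It shares only $x$.
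- (c) If $v$ is a $T$-vertex, then for each $x\in B_v$ and each $b$ with $T(hx,b)$ or $T(b,hx)$, there is a $T$-child whose bag has image $\{hx,b\}\cup K_T(hx)\cup K_T(b)$. It shares exactly the elements with images in $\{hx\}\cup K_T(hx)$.

Call the bag of a $T$-vertex a *$T$-bag*. By induction, the image of a $T$-bag containing $x$ includes $K_T(hx)$, so (c) makes sense. All bags have size at most $N$.

For non-transitive $R$, let $R(\bar x)$ hold iff $\bar x$ is bagged and $R(h\bar x)$ holds. Let $T(x,y)$ hold iff $x,y$ lie in a common $T$-bag and $T(hx,hy)$ holds.

A *$T$-zone* is a maximal connected set of $T$-vertices. Every element occurs in exactly one $T$-zone: the one in which it is created, or else the one opened for it by (b). Call the element for which a zone is opened its *anchor*. All other elements of the zone are created inside it, and so strictly deeper in the tree than the anchor.

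*Condition (S1).* Relate each position $(\psi,s)$ with bagged range to the position $(\psi,h\circ s)$ on $\mathfrak A$. We check that this is a bisimulation of games.

Related literals have the same truth value. Every instance of a guard in $\mathfrak B$ is bagged and maps to an instance in $\mathfrak A$. Conversely, consider an instance in $\mathfrak A$ extending $h\circ s$. If the guard is not transitive, the instance lifts to a child of kind (a). If the guard is transitive, at most one of its variables is free. We may assume that one entry is already lifted to an element $x$, using (a) if no variable is free. The other entry then lifts by (c), applied at a $T$-vertex containing $x$.

Hence related positions have the same winner. This gives (S1), and also $\mathrm{tp}(x)=\mathrm{tp}(hx)$ for all $x$.

*Condition (S2).* Let $x,y,z$ lie in a bag, with $T(x,y)$ and $T(y,z)$. They have the same $T$-zone. This zone, the subtree of vertices containing $x$, and the subtree of vertices containing $z$ intersect pairwise. Three such subtrees have a common vertex. Since $T(hx,hz)$ holds, so does $T(x,z)$.

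*Condition (S3).* Let $\{x,y\}$ be a gap, say with $T^+(x,y)$. Then $x$ and $y$ have the same $T$-zone, and $T(hx,hy)$ holds.

They cannot also have the same $T'$-zone for some $T'\ne T$. Each is created in at most one of the two zones, so one would be the anchor of the first zone and the other of the second. Each would then be created strictly deeper than the other. Thus only $T$ and its converse impose conditions on a filler.

We claim that there is $b\ne hx$ of the same type as $y$, with $T(hx,b)$, and with $T(b,hx)$ if $T^+(y,x)$. If $hx\ne hy$, take $b=hy$. Suppose that $hx=hy=a$. It suffices to show that $a\notin K_T(a)$, since another element of $C_T(a)$ then has the type of $a$.

Assume that $a\in K_T(a)$. If $hz\in C_T(a)$, every $T$-bag containing $z$ contains a copy of $a$. By (c), adjacent $T$-bags containing $z$ contain the same copy. These bags form a subtree, so they determine a single copy $\kappa(z)$.

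A $T$-walk from $x$ to $y$ maps into $C_T(a)$, and its consecutive elements share a $T$-bag. So $\kappa$ is constant along the walk. This gives $x=\kappa(x)=\kappa(y)=y$, a contradiction, and proves the claim.

Apply (c) to $x$ and $b$. The resulting copy $y'$ of $b$ makes $x,y'$ a filler. ∎

**Lemma VI.2 (Completion Lemma).** *If a strictly tame sentence has a skeleton, it has a model.*

*Proof.* Let $\mathfrak B$ be a skeleton, and let $\Gamma$ be its set of gaps. For each gap $e=\{x,y\}$ fix a filler, written as a map $\rho_e$ with $\rho_e(x)=x'$ and $\rho_e(y)=y'$.

*The model.* The domain of $\mathfrak M$ is $\Gamma^*\times B$, where $\Gamma^*$ is the set of finite words over $\Gamma$. We call $\{w\}\times B$ the *layer* $w$, and put $\pi(w,b):=b$. The gap $e$ of layer $w$ will take its relations from layer $we$. For this purpose define a bijection
$$\gamma_{w,e}:\ (\{w\}\times e)\ \cup\ \big(\{we\}\times(B\setminus\rho_e(e))\big)\ \longrightarrow\ B$$
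by $\gamma_{w,e}(w,x):=\rho_e(x)$ and $\gamma_{w,e}(we,b):=b$. For every $m$ in its domain, $\gamma_{w,e}(m)$ and $\pi(m)$ have the same type.

A subset $H$ of the domain of $\mathfrak M$ is:

- *old* if it lies in one layer and $\pi(H)$ is bagged;
- *new at $(w,e)$* if it has at least two elements, lies in the domain of $\gamma_{w,e}$, meets layer $w$, and has a bagged image under $\gamma_{w,e}$.

Each layer carries a copy of $\mathfrak B$, with every transitive $T$ replaced by $T^+$. In addition, for dense non-transitive $R$, we let $R(\bar m)$ hold whenever the entries of $\bar m$ form a set that is new at some $(w,e)$ and $R(\gamma_{w,e}\bar m)$ holds in $\mathfrak B$. There are no other facts. Thus $\mathfrak M$ is proper.

**Claim 1.** *If $H$ is new at $(w,e)$ and $H\subseteq H'$, then $H'$ is not old, and is not new at any other pair.*

If $H$ meets both layers $w$ and $we$, this is clear. Otherwise $H=\{w\}\times e$. Since $e$ is not bagged, $H'$ is not old. Suppose that $H'$ is new at $(w',e')$. If $w=w'e'$, then $\gamma_{w',e'}(H)=e$ would be bagged. So $w=w'$, whence $e\subseteq e'$ and $e=e'$. This proves the claim.

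Each old or new set $H$ therefore has a well-defined *chart* $\gamma_H$, namely $\pi$ or the relevant $\gamma_{w,e}$. It is injective on $H$.

**Claim 2.** *Let $H\subseteq H'$, where $H'$ is old or new. Then $H$ is old or new. For an assignment $s$ with range $H$, the positions $(\psi,\gamma_H\circ s)$ and $(\psi,\gamma_{H'}\circ s)$ on $\mathfrak B$ have the same winner.*

The only non-trivial case is that $H'$ is new at $(w,e)$ and $H$ is not. Then either $H$ has at most one element, or it lies in layer $we$. In both cases $H$ is old. In the first case we use equality of types, and in the second the two charts agree on $H$.

**Claim 3.** *The set $H$ of entries of any fact of $\mathfrak M$ is old or new, and $\gamma_H$ maps the fact to a fact of $\mathfrak B$. If $H$ is new, the symbol of the fact is dense.*

For non-transitive symbols this holds by definition. Consider a fact with a transitive symbol, lying in layer $w$. If $\pi(H)$ is bagged, apply Lemma V.3(1). Otherwise $\pi(H)$ is a gap $e$. By the definition of a filler, $H$ is new at $(w,e)$ and its chart maps the fact to a fact of $\mathfrak B$.

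*Verifier's strategy.* Fix a positional strategy $f$ that wins from all true positions on $\mathfrak B$. The *shadow* of a position $(\psi,s)$ on $\mathfrak M$ with old or new range $H$ is $(\psi,\gamma_H\circ s)$. Call the position *good* if its shadow is true and, in case $H$ is new, $\psi$ is exposed.

The initial position is good by (S1). We show that Verifier, following $f$ on shadows, can keep the position good and wins if it is a literal. Let $(\psi,s)$ be good, with range $H$.

*Literals.* Equalities and inequalities hold because $\gamma_H$ is injective on $H$. Negative relational literals hold by Claim 3. Positive ones hold by the definition of $\mathfrak M$: if $H$ is new, the literal is exposed, so its symbol is dense.

In each remaining case we find an old or new set $H'$ containing the range of the next position, such that $\gamma_{H'}$ maps that position to a true one.

*Connectives and fixed points.* Take $H'=H$, and copy the move of $f$ at disjunctions.

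*Existential quantifiers.* The strategy $f$ chooses an instance of the guard in $\mathfrak B$. If $H$ is old, lift it to a layer containing $H$. Its set $H'$ of entries is old.

If $H$ is new, then $\psi$ has at least two free variables, so its guard has at least three variables. The guard is thus neither transitive nor an equality. It is dense because $\psi$ is exposed. Lift the instance along $\gamma_H^{-1}$. Its set $H'$ of entries is new at the same pair, and the guard holds in $\mathfrak M$.

*Universal quantifiers.* Falsifier chooses an instance of the guard, with set of entries $H'\supseteq H$. By Claim 3, or trivially for an equality guard, $H'$ is old or new and $\gamma_{H'}$ maps the instance to one in $\mathfrak B$. By Claim 2, $(\psi,\gamma_{H'}\circ s)$ is true. Hence so is the image of the next position.

In all cases, Claim 2 shows that the next position has a true shadow. Suppose that its range is new. Then its node has at least two free variables, and $H'$ is new by Claim 1. So either $\psi$ is exposed, or $\psi$ is a universal quantifier whose guard is dense by Claim 3. Either way the next node is exposed, and the next position is good.

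*Infinite plays.* Suppose that a play passes infinitely often through a universal quantifier with a dense guard. Consider the outermost fixed point whose variable is visited infinitely often. It recurses through that quantifier. By strict tameness it is a greatest fixed point, and Verifier wins.

Otherwise, from some point on the play meets no such quantifier. From then on, an old range is always followed by an old range. A range that is new at $(w,e)$ is followed by one that is old or new at $(w,e)$. So the chart is eventually a single map, either $\pi$ or some $\gamma_{w,e}$. The shadows then form a play on $\mathfrak B$ that starts at a true position and follows $f$. Verifier wins that play, and hence the play on $\mathfrak M$, which runs through the same nodes. ∎

It remains to search for skeletons. We use Vardi's theorem [19]: emptiness of a two-way alternating parity automaton on the infinite binary tree is decidable in time exponential in its numbers of states and priorities, and polynomial in the size of its transition table.

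**Lemma VI.3 (Automaton Lemma).** *In doubly exponential time one can construct such an automaton with $2^{O(n^2)}$ states and $O(n)$ priorities. It accepts only codes of skeletons for $\varphi$, and it accepts some tree if $\varphi$ has a skeleton as in Lemma VI.1.*

*Proof.* Repeating bags turns any countable tree decomposition into one over the full binary tree, without changing the bagged sets. We code it in the usual way with $2N$ names. Adjacent vertices use the same name exactly for the elements that they share.

A letter specifies the names in use, the structure on them, and a proposed type for each name. It also records whether its vertex is the root, a left child or a right child. The alphabet has doubly exponential size. The automaton makes the following three checks.

*Consistency.* It checks that the domain is non-empty, that the child markers are correct, that adjacent letters agree on common names, and that (S2) holds. For agreement, a state carries one fact or one proposed type at a time.

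*Truth and types.* It simulates the evaluation game as in [11]. A state consists of a node of $\varphi$ and an assignment of names to its free variables, so there are at most $n(2N)^n$ such states.

At a quantifier, the player to move walks through the tree, keeping the assigned names present, and then chooses an instance of the guard in the current bag. All instances can be reached in this way. The walking states receive the least significant priorities, chosen so that a player who walks forever loses.

This checks (S1). Using the same simulation and its dual, the automaton also checks that each proposed type contains exactly the nodes it should.

*Fillers.* Falsifier chooses a vertex $v_0$, an element $x\in B_{v_0}$ and a non-empty set $\Pi\subseteq\mathcal T$. He records $\mathrm{tp}(x)$ and puts one pebble on $x$ for each $\tau\in\Pi$. He then walks along a simple path $v_0,\dots,v_k$, with $k\geq1$ and $x\notin B_{v_1}$.

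In each bag he may move each pebble $\tau$ along one $\tau$-edge. Whenever he leaves a vertex, all pebbles must be on elements of the next bag. He must finish with all pebbles on one element $y\in B_{v_k}\setminus B_{v_{k-1}}$, and loses if he never finishes.

By Lemma V.3(2), he can do this exactly when $\{x,y\}$ is a gap and $\tau^+(x,y)$ holds for all $\tau\in\Pi$. Verifier must then walk, in finitely many steps, to a bag containing distinct elements $x',y'$ of the types of $x,y$, with $\tau(x',y')$ for all $\tau\in\Pi$. She can meet every challenge iff (S3) holds.

A state of this last part stores at most two types, the set $\Pi$, $O(n)$ names, and the direction of the previous step. This gives $2^{O(n^2)}$ states. ∎

*Proof of Theorem III.6.* By Lemma III.7 we may assume that $\varphi$ is strictly tame. By Lemmas VI.1–VI.3, it has a model iff the automaton accepts some tree. Vardi's theorem decides this in doubly exponential time. Hardness is inherited from GF [7]. ∎

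## VII. Conclusion and comparison with earlier work

Guarded fixed point logic and the guarded fragment with transitive guards cannot be merged freely. They do fit into one 2ExpTime-complete logic, once least fixed points are kept from recursing universally along dense relations.

The closest negative result is due to Grädel, Otto and Rosen [10], who proved that two-variable logic with fixed points is undecidable. The idea of using well-foundedness to compensate for missing variables comes from that work. Their sentences, however, are not guarded. Our reduction uses only guarded witnesses and needs no equality. It also differs from the undecidability results of [6], where transitive relations occur outside guards or the guards are loose. Part 1 of Theorem III.1 contrasts with the decidability of finite satisfiability for $\mu$GF [2].

Theorem III.6 contains the 2ExpTime upper bounds of both Grädel and Walukiewicz [11] and Szwast and Tendera [17], and it borrows from both proofs. The automaton for the evaluation game is that of [11]. The separate treatment of transitive cliques, and the reuse of realized pairs to complete a transitive relation, go back to [17]. Supplying the relations of a pair from a separate structure is related to the fusion arguments of [13] and [4]. The new ingredients are the density condition and the Completion Lemma, which carries arbitrarily alternating fixed points through such a construction.

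Other decidable logics combine guardedness with some recursion. The logics of [14] and [4] allow iteration inside guards, but have no fixed point operators. Guarded negation fixed point logic with parameters [3] defines transitive closures, but does not allow them as guards. See [18] for a survey of the surrounding results.

We leave two questions open. The first is finite satisfiability for tame sentences, on which our infinite completion gives no information. The second is whether a suitable notion of tameness yields decidability for fixed points over the regular guards of [4]. Bounding the number of variables does not lower the complexity in Theorem III.6, since two-variable GF+TG is already 2ExpTime-hard [12].
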